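\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\ord}{ord}

\title[The equation $f(x)=g(y)$ with arbitrary denominators]
{Solutions with arbitrary denominators of $f(x)=g(y)$ for polynomials with simple rational roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f$ have only simple rational roots, and write $\deg(f)/\deg(g)=m/n$ in lowest terms. Hajdu and Tijdeman proved that if $f(x)=g(y)$ has infinitely many rational solutions with a bounded denominator, then $m\in\{1,2,3,4,6\}$ or $n\in\{1,2\}$. We remove the condition on the denominators and allow solutions in any number field. At most six further pairs $(m,n)$ are then possible. At least three of them occur, one of them already over $\Q$. We obtain a similar result when $g$ has only simple rational roots too. The main new ingredient is a $2$-adic and $3$-adic bound for the degree of a polynomial with simple rational roots which gives a solution of a quartic Pell equation.
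\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\C$ be a number field and let $f,g\in K[x]$ be non-constant. We assume that $f$ has only simple rational roots, that is,
\begin{equation}\label{fx}
f(x)=c(x-\alpha_1)\cdots(x-\alpha_k)
\end{equation}
with distinct $\alpha_1,\dots,\alpha_k\in\Q$. Our subject is the equation
\begin{equation}\label{maineq}
f(x)=g(y).
\end{equation}
Define positive integers $m,n,s$ by
$$
\deg(f)=ms,\qquad \deg(g)=ns,\qquad \gcd(m,n)=1 .
$$

Suppose that $K=\Q$ and that \eqref{maineq} has infinitely many rational solutions with a common denominator. Hajdu and Tijdeman \cite[Theorem 1.1]{ht} proved that then $m\in\{1,2,3,4,6\}$ or $n\in\{1,2\}$, and that $\min(m,n)\le 2$ if the roots of $g$ are simple and rational as well. Their proof rests on the theorem of Bilu and Tichy \cite{bt}, which needs the hypothesis on the denominators. We dispense with this hypothesis. Put
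$$
\E=\{(5,3),\ (7,3),\ (8,3),\ (5,4),\ (7,4),\ (9,4)\}.
$$

\begin{theorem}\label{main}
Let $K$ be a number field and $f,g\in K[x]$ non-constant, where $f$ has only simple rational roots. Assume that \eqref{maineq} has infinitely many solutions $(x,y)\in K^2$. Then
$$
m\in\{1,2,3,4,6\},\quad\text{or}\quad n\in\{1,2\},\quad\text{or}\quad (m,n)\in\E .
$$
If moreover $g$ has only simple rational roots and $\deg(f)\le\deg(g)$, then
$$
m\in\{1,2\}\quad\text{or}\quad (m,n)\in\{(3,4),(3,5),(3,7),(3,8),(4,5)\}.
$$
\end{theorem}

We say that a pair $(m,n)$ \emph{occurs} if it belongs to some $K,f,g$ satisfying the hypotheses of the first statement. All coprime pairs with $m\in\{1,2,3,4,6\}$ occur by \cite[Remark 7.2]{ht}, and we show that $(5,3)$, $(5,4)$ and $(8,3)$ occur. Thus for $n\ge3$ the question which pairs occur is settled, except for $(7,3)$, $(7,4)$ and $(9,4)$. We have not been able to decide these three pairs, nor the last four pairs in the second statement. Note that the theorem yields the alternative ``$m\in\{1,2,3,4,6\}$ or $n\le 4$'', in which the bound $4$ is best possible.

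The next two examples show that both statements of Hajdu and Tijdeman become false for arbitrary denominators, even if $K=\Q$.

\vskip.2cm
\noindent{\bf Example 1.1.} The pair $(3,4)$ in the second statement. The equation
$$
(x-1)(x-4)(x-9)=(y-4)(y-2)(y+2)(y+4)
$$
can be written as $x(x-7)^2=(y^2-10)^2$. So it has the solution $(X^2,Y)$ for every point of the elliptic curve $Y^2=X^3-7X+10$. The double of the point $(2,2)$ has $X=-39/16$. Hence this point has infinite order by the Nagell--Lutz theorem.

\vskip.2cm
\noindent{\bf Example 1.2.} The pair $(8,3)$ in the first statement. Let $b=118224$ and
\begin{align*}
f(x)&=(x^2-5^2)(x^2-17^2)(x^2-31^2)(x^2-35^2),\\
g(y)&=b^2y(y+3)^2+201600^2 .
\end{align*}
With $u=x^2-625$ we have
$$
f(x)=(u^2-600^2)(u^2-336^2)=u^2(u^2-4b)+201600^2.
$$
Let $(t,x)$ be a rational point of the elliptic curve $x^2=b^2t^3-3bt+625$, and put $Z=bt^2$. Then $u^2=bZ(Z-3)^2$ and $u^2-4b=b(Z-4)(Z-1)^2$. Therefore $f(x)=g(y)$ for $y=Z(Z-4)$. In the coordinates $X=b^2t$, $Y=b^2x$ the curve is $Y^2=X^3-3b^3X+625b^4$. The double of $(0,25b^2)$ has $X=9b^2/2500\notin\Z$, so again there are infinitely many rational points.

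\vskip.2cm
Section \ref{ho} surveys earlier work. In Section \ref{secfried} we use a theorem of Fried to pass to an irreducible equation $F(x)=G(y)$, whose genus we study in Section \ref{secirr}. One infinite family of polynomials $F$ survives. In Section \ref{secpell}, the core of the paper, we bound the degrees of its members by $p$-adic arguments. The two statements of Theorem \ref{main} are proved in Sections \ref{secfirst} and \ref{secboth}. The last section collects the questions which remain open.

\section{Historical overview}\label{ho}

For the many special cases of \eqref{maineq} which have been studied in integers we refer to \cite[Section 2]{ht}. Here we mention only work close to ours.

\subsection{Solutions with a bounded denominator.}
Bilu and Tichy \cite{bt} described, by means of five kinds of standard pairs, all $f,g$ for which \eqref{maineq} has infinitely many such solutions. Hajdu and Tijdeman \cite{ht} examined which standard pairs are compatible with \eqref{fx}. Their set $\{1,2,3,4,6\}$ comes from Dickson polynomials, and our Lemma \ref{dickson} is a reformulation of their Lemma 7.1.

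\subsection{Solutions with arbitrary denominators.}
By the theorem of Faltings \cite{fal}, infinitely many solutions in $K$ can exist only if the curve \eqref{maineq} has a component of genus $0$ or $1$. Beukers, Shorey and Tijdeman \cite{bst} treated the case where the roots of $f$ and $g$ form arithmetic progressions. Avanzi and Zannier \cite{az} classified the curves \eqref{maineq} of genus $1$ when $\deg(f)$ and $\deg(g)$ are coprime. The polynomial Pell equation which we meet below, and its role in this problem, go back to their paper. As is pointed out in \cite[Section 3]{ht}, their result makes the hypothesis on the denominators superfluous if the degrees are coprime and both exceed $6$.

For arbitrary degrees, Zieve and his collaborators announced a classification of the components of genus at most $1$, see \cite{zie}. According to \cite{bkn} it has not yet appeared. Behajaina, K\"onig and Neftin \cite{bkn} determined when $f(x)-g(y)$ is reducible, and deduced the components of genus $0$ in the reducible case. We use none of these classifications, since under \eqref{fx} the geometry we need has a short direct proof. Geometry alone gives no bound for $m$ when $n\in\{3,4\}$. The bound comes from the rationality of the roots.

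\subsection{Counting $p$-adic zeros.}
In Section \ref{secpell} we bound the number of zeros of a $p$-adic analytic function in a given field by means of the zeros of its derivative. This idea is familiar from Coleman's version of Chabauty's method \cite{col}, and Stoll \cite{sto} applied it on annuli.

\section{Fried's theorem}\label{secfried}

The roots of $F'$ are the critical points of a polynomial $F$, and the values of $F$ at these points are its critical values. If $F$ has only simple rational roots, then $F'$ has only simple roots by Rolle's theorem. Each critical value is then taken at no more than $\deg(F)/2$ critical points.

\begin{lemma}[cf.\ {\cite[Lemma 7.1]{ht}}]\label{dickson}
If a monic polynomial $F$ of degree $\mu\ge1$ has only simple rational roots and at most two critical values, then $\mu\in\{1,2,3,4,6\}$.
\end{lemma}

\begin{proof}
Let $\mu\ge3$. Then there are exactly two critical values $v_1,v_2$. Put $P=F-(v_1+v_2)/2$ and $Q=F'/\mu$. We have
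$$
P^2-\tfrac14(v_1-v_2)^2=(F-v_1)(F-v_2)=\big((x-x_0)^2-4\kappa\big)Q^2
$$
with $x_0,\kappa\in\C$, $\kappa\ne0$. Substitute $x=x_0+z+\kappa/z$. The Laurent polynomial $h(z)=(P+(z-\kappa/z)Q)/2$ has leading term $z^\mu$, and $h(z)h(\kappa/z)$ is a non-zero constant. Hence $h=z^\mu$ and $P=z^\mu+(\kappa/z)^\mu$. In particular $x_0$ is the mean of the roots of $F$, so $x_0\in\Q$.

Take a root $\alpha=x_0+z+\kappa/z\neq x_0$ of $F$, and let $\zeta=\exp(2\pi i/\mu)$. Replacing $z$ by $\zeta^{\pm1}z$ gives roots $\alpha_\pm$ of $F$ with
$$
\alpha_++\alpha_--2x_0=(\zeta+\zeta^{-1})(\alpha-x_0).
$$
So $\zeta+\zeta^{-1}\in\Q$, and the lemma follows.
\end{proof}

\begin{theorem}[Fried {\cite[Proposition 2]{fri}}; see also {\cite[Theorem 8.1]{bt}}]\label{fried}
Let $f,g\in\C[x]$ be non-constant. There are $\varphi,\psi,F,G\in\C[x]$ with $f=\varphi(F)$, $g=\psi(G)$ and $\deg(\varphi)=\deg(\psi)$ such that every irreducible factor of $f(x)-g(y)$ has the form $E(F(x),G(y))$, where $E(u,v)$ is an irreducible factor of $\varphi(u)-\psi(v)$.
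\end{theorem}

In the usual formulation $\varphi(u)-t$ and $\psi(v)-t$ have the same splitting field over $\C(t)$. The equality of the degrees follows by looking at the ramification over $t=\infty$.

\begin{lemma}\label{reduce}
Let $f$ be as in \eqref{fx}, and let $m\notin\{1,2,3,4,6\}$ and $n\ge3$. Suppose that the curve \eqref{maineq} has an irreducible component $C$ over $\C$ of geometric genus at most $1$. Then $f=\varphi(F)$ and $g=\varphi(G)$ with $\varphi,F,G\in\C[x]$, where $F$ is monic, $F$ divides $f$, $G$ divides $g$, and $F(x)-G(y)$ is irreducible and defines $C$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{fried}, and let $E(F(x),G(y))$ be the factor which defines $C$. After a linear change of $u$ we may assume that $F$ is monic and $F(\alpha_1)=0$. Then $\varphi(0)=0$, so $F$ divides $f$ and has only simple rational roots. We have $\deg(F)=md$ and $\deg(G)=nd$ for some integer $d$.

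Let $M=\C(x,y)$ be the function field of $C$. Put $u=F(x)$, $v=G(y)$, and let $\gamma_0$ be the genus of $M_0=\C(u,v)$. Let $j=\deg(E)$. The leading form of $E$ divides that of $\varphi(u)-\psi(v)$. So it is a product of $j$ non-proportional linear forms, each involving both variables. Hence $u$ and $v$ have the same $j$ poles in $M_0$, all simple. In $M/M_0$ every ramification index over these poles is divisible by $md$ and by $nd$, and so by $mnd$. The Riemann--Hurwitz formula gives
$$
2\gamma_0-2+j\Big(1-\frac1{mnd}\Big)\le0 .
$$
Therefore $\gamma_0=0$ and $j\le2$.

Suppose that $j=2$, and put $M_1=M_0(x)$. The extension $M_1/M_0$ has degree at most $md$, and its ramification indices over the two poles of $u$ are divisible by $md$. So it has degree $md$ and is totally ramified over both poles. Consequently $M/M_1$ is ramified, which forces $M_1$ to have genus $0$. By the Riemann--Hurwitz formula $M_1/M_0$ has no further ramification. Thus every critical value of $F$ is one of the two branch points of the quadratic extension $M_0/\C(u)$. By Lemma \ref{dickson} this contradicts the assumption on $m$.

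So $j=1$, and we may take $E=u-\lambda(v)$ with $\lambda$ linear. Then $\psi=\varphi(\lambda)$. It remains to replace $G$ by $\lambda(G)$ and to recall that $\varphi(0)=0$.
\end{proof}

\section{The genus of $F(x)=G(y)$}\label{secirr}

Let $F$ be a monic polynomial of degree $m\ge5$ with only simple rational roots. We say that $F$ is of \emph{Pell type} if it has two critical values $v_1\ne v_2$ such that exactly one critical point $\xi$ satisfies $F(\xi)\notin\{v_1,v_2\}$. The name is explained by \eqref{pell} below. Let $a_i$ be the number of critical points at which $v_i$ is taken, where we choose the numbering so that $a_1\ge a_2$. Since $a_1+a_2=m-2$ and $a_1\le m/2$, we have
\begin{equation}\label{ai}
a_2\ge\frac m2-2,\qquad\text{and}\qquad (a_1,a_2)=\Big(\frac{m-1}2,\frac{m-3}2\Big)\ \text{ if $m$ is odd.}
\end{equation}
Put
$$
B_3(y)=\tfrac14\,y(y-3)^2,\qquad B_4(y)=(y^2-1)^2 .
$$
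The critical values of both polynomials are $0$ and $1$.

\begin{lemma}\label{genus}
In the situation of Lemma \ref{reduce} the genus of $C$ is $1$, we have $n\in\{3,4\}$, the polynomial $F$ is of Pell type and of degree $m$, and
\begin{equation}\label{Gform}
G(y)=v_1+(v_2-v_1)B_n(\lambda(y))
\end{equation}
with a linear polynomial $\lambda\in\C[y]$.
\end{lemma}

\begin{proof}
Write $\mu=\deg(F)=md$ and $\nu=\deg(G)=nd$, and let $\gamma$ be the genus of $C$. Let $v_1,\dots,v_r$ be the critical values of $F$, taken at $a_1,\dots,a_r$ critical points. Then $\sum a_i=\mu-1$, and $r\ge3$ by Lemma \ref{dickson}. Let $o_i$ be the number of roots of odd multiplicity of $G-v_i$. We may assume that $o_1\le\dots\le o_r$.

Consider the function $y$ on $C$, which has degree $\mu$. There are $d$ places over $y=\infty$. Over a root of odd multiplicity of $G-v_i$ there are $a_i$ ramified places, each of index $2$, and there is no other ramification. Hence
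\begin{equation}\label{rh}
\sum_{i=1}^r a_io_i=\mu+d-2+2\gamma .
\end{equation}
The roots of $G-v_i$ account for at least $(\nu-o_i)/2$ of the $\nu-1$ roots of $G'$, counted with multiplicity. Therefore
\begin{equation}\label{oi}
o_1+\dots+o_t\ge(t-2)\nu+2\qquad(1\le t\le r).
\end{equation}

{\bf The case $\nu$ odd.} Here $o_i\ge1$ for all $i$. By \eqref{rh} and \eqref{oi},
$$
d+1\ge d-1+2\gamma=\sum a_i(o_i-1)\ge\sum(o_i-1)\ge(r-2)(\nu-1)\ge3d-1 .
$$
So $d=1$ and equality holds throughout. This means that $\gamma=1$, $\nu=r=3$, $(o_1,o_2,o_3)=(1,1,3)$ and $a_3=1$. We may assume that $a_1\geq a_2$.

{\bf The case $\nu$ even.} Here all $o_i$ are even. By \eqref{rh},
$$
\sum a_i(o_i-2)=d-\mu+2\gamma<0.
$$
So $o_1=0$, and $o_i\ge2$ for $i\ge2$ by \eqref{oi}. Now $G-v_1$ is a square in $\C[y]$. As $F(x)-G(y)$ is irreducible, $F-v_1$ is not a square, that is, $\mu-2a_1\ge1$. We obtain
$$
d+1\ge d+2\gamma-(\mu-2a_1)=\sum_{i\ge2}a_i(o_i-2)\ge\sum_{i\ge2}(o_i-2)\ge(r-2)(\nu-2).
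$$
Since $\nu\ge3d$ is even, it follows that $d=1$ and $\nu=4$, and equality holds throughout. This means that $\gamma=1$, $r=3$, $a_1=(m-1)/2$, $(o_1,o_2,o_3)=(0,2,4)$ and $a_3=1$.

In both cases $F$ is of Pell type, and $v_1,v_2$ are critical values of $G$. Hence $G-v_1$ has a simple and a double root if $n=3$, and two double roots if $n=4$. So it is a constant multiple of some $B_n(\lambda(y))$. Comparing the remaining critical values, we see that the constant is $v_2-v_1$.
\end{proof}

\section{Polynomials of Pell type}\label{secpell}

\begin{theorem}\label{bound}
Let $F$ be of Pell type and of degree $m\ge7$.
\begin{enumerate}
\item[(i)] If $3\nmid m$, then $m\le8$.
\item[(ii)] If $m$ is odd, then $m\le9$, the numbers $v_1,v_2$ are rational, and $\Q_2(\sqrt{v_1v_2})$ is the unramified quadratic extension of $\Q_2$.
\end{enumerate}
\end{theorem}

The proof takes up this section. Throughout we assume that
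$$
p=2,\ m\ge7,\ 2\nmid m,\qquad\text{or}\qquad p=3,\ m\ge10,\ 3\nmid m,
$$
and in the second case we seek a contradiction. We may replace $F(x)$ by $a^{-m}F(ax+b)$ with $a,b\in\Q$, $a\ne0$, since this multiplies $v_1$ and $v_2$ by the same rational number. So we assume that the roots of $F$ lie in $\Z_p$ and are not all congruent modulo $p$. By a \emph{class} we mean a congruence class modulo $p$ of roots of $F$. As $p\nmid m$, the critical points and critical values of $F$ are integral over $\Z_p$.

Put $\tau=(v_1+v_2)/2$, $\delta=(v_1-v_2)^2/16$ and $P=F-\tau$. Then
\begin{equation}\label{pell}
P^2-RQ^2=4\delta\neq0,\qquad P'=m(x-\xi)Q,
\end{equation}
where $Q$ is monic of degree $m-2$ and $R$ is a monic squarefree quartic. Indeed, $RQ^2$ is the factorization of $(F-v_1)(F-v_2)$. By \eqref{ai} we have $a_2>1$. So the absolute Galois group of $\Q$ permutes $v_1,v_2$, and it fixes both if $m$ is odd. Thus $\tau,\delta\in\Q$ and $Q,R\in\Z_p[x]$. Note that $\tau^2-4\delta=v_1v_2\ne0$.

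We write $|\cdot|$ and $\ord$ for the absolute value and the valuation of $\C_p$, with $\ord p=1$. A bar denotes reduction. Zeros are counted with multiplicity. We use two standard facts, see \cite[Chapter 6]{rob}.

\begin{enumerate}
\item[(N1)] Let $\sum c_lT^l\neq 0$ have bounded coefficients in a finite extension of $\Q_p$, and let $N$ be the least index for which $|c_N|$ is maximal. Then the series has exactly $N$ zeros $t_1,\dots,t_N$ in $|T|<1$. It equals $c_N\prod(T-t_i)$ times a unit of the ring of power series with integral coefficients.
\item[(N2)] If a Laurent series converges and has no zeros on an open annulus, then one of its terms is larger in absolute value than every other term, on the whole annulus. A power series which converges and has no zeros on an open disc has constant absolute value there.
\end{enumerate}

\begin{lemma}\label{small}
We have $\tau,\delta\in p\Z_p$.
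\end{lemma}

\begin{proof}
{\bf The case $p=3$.} The polynomial $\bar F$ has at most three distinct roots. So at least $m-3$ of the $m-1$ critical points reduce to roots of $\bar F$. Since $a_1\ge a_2\ge3$ by \eqref{ai}, we get $|v_1|<1$ and $|v_2|<1$.

{\bf The case $p=2$.} There are two classes, $A$ of even size and $B$ of odd size. Let $\beta\in\F_2$ be the residue of $B$. Then $\bar F'=\bar F/(x-\beta)$. So every critical point reduces to a root of $\bar F$, and $\bar v_1=\bar v_2=0$. By \eqref{ai},
\begin{equation}\label{square}
F-v_1=(x-r)V(x)^2
\end{equation}
with $r\in\Q\cap\Z_2$ and a monic $V\in(\Q\cap\Z_2)[x]$. Reduction shows that $\bar r=\beta$. For $\alpha\in A$ the numbers $\alpha-r=-v_1/V(\alpha)^2$ are therefore units whose quotients are squares. Hence all elements of $A$ are congruent modulo $8$.

Let $\theta$ be a critical point and $\alpha$ a root of $F$ with $|\theta-\alpha|<1$. We claim that $|\theta-\alpha|\le|2|$. Suppose not. The sum of $1/(\theta-\alpha')$ over all roots $\alpha'$ is $F'(\theta)/F(\theta)=0$. The class $D$ of $\alpha$ contributes
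$$
\frac{\#D}{\theta-\alpha}+\sum_{\alpha'\in D}\frac{\alpha'-\alpha}{(\theta-\alpha)(\theta-\alpha')},
$$
where $|\theta-\alpha'|=|\theta-\alpha|>|2|$. If $D=B$, this has absolute value greater than $1$, whereas the contribution of $A$ is integral. If $D=A$, it has absolute value less than $1$, whereas the contribution of $B$ is a unit. This proves the claim.

The larger class has at least four elements. So $F-v_i$ has at least four roots with the same residue as that class, for $i=1,2$. By \eqref{ai} at most three of them are simple, so one of them is a critical point $\theta$. The claim gives $|v_i|=|F(\theta)|\le|2|^4$, and the lemma follows.
\end{proof}

\begin{lemma}\label{node}
There are exactly two classes. For each of them there are $x_0\in\Z_p$ congruent to its elements, a non-zero $\kappa\in p\Z_p$ and a unit $U$ of $\Z_p[[x-x_0]]$ such that
$$
R=X^2-4\kappa,\qquad\text{where } X=(x-x_0)U .
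$$
\end{lemma}

\begin{proof}
By Lemma \ref{small} we have $\bar P=\bar F$ and $P^2\equiv RQ^2\pmod{4p}$. In particular $\bar Q$ divides $\bar P$. Let $S_0\in\Z_p[x]$ be a lift of the quadratic polynomial $\bar P/\bar Q$. We first find $S\in\Z_p[x]$ with $\bar S=\bar S_0$ and
\begin{equation}\label{RS}
R\equiv S^2\pmod{4p}.
\end{equation}
For $p=3$ take $S=S_0$. For $p=2$ write $P/Q=S_0+2W$ with $W$ in the localization of $\Z_2[x]$ at the prime ideal $(2)$. Then $R\equiv S_0^2+4(W^2+S_0W)\pmod 8$. Hence $\bar W\in\F_2(x)$ is integral over $\F_2[x]$, so it is a polynomial. Lift it to $W_0\in\Z_2[x]$ and take $S=S_0+2W_0$.

Fix a class, say of size $e$, and a root $\alpha$ in it. Put $\Lambda=\Z_p[[x-\alpha]]$. The elements of $1+4p\Lambda$ are squares in $\Lambda$, because $\sqrt{1+4T}\in\Z[[T]]$. The polynomial $P$ has $e$ roots in the disc $|x-\alpha|<1$, and
\begin{equation}\label{edge}
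|P(x)|=|x-\alpha|^e>|\delta|^{1/2}\quad\text{if $|x-\alpha|<1$ is close enough to $1$.}
\end{equation}
Suppose that $S(\alpha)$ is a unit. Then $R$ is a square in $\Lambda$ by \eqref{RS}. The two functions $(P\pm Q\sqrt R)/2$ have product $\delta$, so their absolute values are constant on the disc by (N2). Their sum is $P$, so by \eqref{edge} the two constants differ. Then $P$ has no zero in the disc, a contradiction.

Thus every root of $\bar F$ is a root of the quadratic polynomial $\bar S$. It follows that there are exactly two classes, and that $\bar S$ has simple roots.

By \eqref{RS} we have $R'/2\equiv SS'\pmod{2p}$. Hensel's lemma yields $x_0\in\alpha+p\Z_p$ with $R'(x_0)=0$. Since $S'(x_0)$ is a unit, $S(x_0)\equiv0\pmod{2p}$. So $R(x_0)=-4\kappa$ with $\kappa\in p\Z_p$, and $\kappa\ne0$ because $R$ is squarefree. Moreover
$$
\frac{R-R(x_0)}{(x-x_0)^2}\equiv\Big(\frac{S-S(x_0)}{x-x_0}\Big)^2\pmod{4p}.
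$$
The right-hand side is the square of a unit of $\Lambda=\Z_p[[x-x_0]]$. Hence the left-hand side is the square of a unit $U$ too.
\end{proof}

Let $\eta,\eta'$ be the roots of $Y^2+\tau Y+\delta$, and put $L=\Q_p(\eta)=\Q_p(\sqrt{v_1v_2})$. We call $L$ \emph{inert} if it is the unramified quadratic extension of $\Q_p$. The next lemma is a local counterpart of Lemma \ref{dickson}.

\begin{lemma}\label{size}
Let $e$ be the size of a class.
\begin{enumerate}
\item[(a)] If $p=2$, then either $e\in\{1,2,4\}$, or $e\in\{3,6\}$ and $L$ is inert.
\item[(b)] If $p=3$, then either $e\in\{1,2,3,6\}$, or $e=4$ and $L$ is inert.
\item[(c)] If $L$ is inert, then $\ord\eta$ is a positive integral multiple of $e$. If in addition $p=3$ and $e=6$, then $\ord\eta=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf A function on an annulus.} The series $X$ of Lemma \ref{node} is a coordinate on the disc $|x-x_0|<1$, defined over $\Z_p$, with $|X|=|x-x_0|$. The substitution $X=z+\kappa/z$ maps the annulus $|\kappa|<|z|<1$ onto this disc with degree $2$, and $R=(z-\kappa/z)^2$. For $\epsilon=\pm1$ put
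$$
h(z)=\frac{P+\epsilon(z-\kappa/z)Q}{2}=\sum_{l\in\Z}h_lz^l\qquad(h_l\in\Q_p).
$$
Then $h(z)+h(\kappa/z)=P$ and $h(z)h(\kappa/z)=\delta$. So $h$ has no zeros, and it has a dominant term by (N2). By \eqref{edge}, for $|z|$ near $1$ one of $|h(z)|$, $|h(\kappa/z)|$ equals $|z|^e$. We can therefore choose $\epsilon$ so that the dominant term is $h_ez^e$, with $|h_e|=1$. Letting $|z|$ tend to $1$ and to $|\kappa|$, we find
\begin{equation}\label{coef}
|h_{e+l}|\le1,\qquad|h_{e-l}|\le|\kappa|^l\qquad(l\ge1).
\end{equation}
Differentiating $P=h+\delta/h$ and using \eqref{pell}, we get
$$
\frac{z\,h'(z)}{h(z)}=\epsilon m(x-\xi)\frac{dx}{dX}.
$$
Since $dx/dX$ is a unit, $h'$ has at most two zeros in the annulus.

\vskip.1cm
{\bf The zeros of $h-\eta$.} We have $F=(h-\eta)(h-\eta')/h$. If $z$ lies over a root of $F$, then $\{h(z),h(\kappa/z)\}=\{\eta,\eta'\}$. So $h-\eta$ has a zero $z_1$. Conversely, every zero $z$ of $h-\eta$ lies over a root $\alpha\in\Q$ of $F$, and
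$$
z+\kappa/z=X(\alpha)\in\Q_p,\qquad z-\kappa/z=\epsilon\,\frac{\eta-\eta'}{Q(\alpha)} .
$$
Hence $z\in L$, and if $L\ne\Q_p$, then the conjugate of $z$ is $\kappa/z$. Also
\begin{equation}\label{ordeta}
\ord\eta=e\ord z_1>0,
\end{equation}
which proves the first assertion of (c).

Consider $H(w)=h(z_1w)/\eta-1$ on $|w|=1$. It has integral coefficients in $L$, and $H'$ has at most two zeros. Since $h_ez^e$ is dominant and $H(1)=0$, the reduction of $H$ is $w^e-1$. All zeros of $H$ lie in $L$, and they have norm $1$ if $L\ne\Q_p$. Write $e=e'N$, where $N$ is a power of $p$ and $p\nmid e'$. By (N1), each of the $e'$ roots of $w^{e'}-1$ in $\overline{\F}_p$ is the residue of exactly $N$ zeros of $H$. Consequently
\begin{equation}\label{tame}
e'\mid p+1\ \text{ if $L$ is inert},\qquad e'\mid p-1\ \text{ otherwise.}
\end{equation}

\vskip.1cm
{\bf A bound for $N$.} Let $\pi$ be a uniformizer of $L$, and put $\rho=\ord\pi\in\{1/2,1\}$. Let $w_0$ be any zero of $H$. By (N1),
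$$
H(w_0+T)=\sum_{l\ge1}c_lT^l=(\text{unit})\cdot\prod_{i=1}^N(T-t_i),\qquad t_1=0,\quad t_i\in L,\quad\ord t_i\ge\rho .
$$
Thus $\ord c_N=0$ and $\ord c_l\ge(N-l)\rho$. Suppose that $H'$ has at most $b$ zeros in $|w-w_0|<1$. Applying (N1) to the derivative gives
\begin{equation}\label{rolle}
\ord N\ \ge\ \min_{l\ge1}\ord(lc_l)\ =\min_{1\le l\le b+1}\ord(lc_l)\ \ge\ (N-b-1)\rho .
\end{equation}
We can always take $b=2$. Hence $N\le3$ if $p=3$. If $p=2$, then $N\le4$, or else $N=8$ and $\rho=1/2$.

If $e'\ge3$, then $L$ is inert by \eqref{tame}, so $\rho=1$. Moreover one of the $e'$ residue discs contains no zero of $H'$. Choosing $w_0$ in this disc and taking $b=0$, we get $N\le2$. In view of \eqref{tame}, statements (a) and (b) follow once we have excluded $N=8$.

\vskip.1cm
{\bf The case $N=8$.} Here $p=2$, $\rho=1/2$, and $L$ has residue field $\F_2$. The series $\pi^{-8}H(w_0+\pi T)$ reduces to $T^j(T+1)^{8-j}$, where $j\ge1$ is the number of $t_i$ with $\ord t_i\ge1$. By \eqref{rolle} we have $\ord(lc_l)\ge5/2$ for all $l$. So $\ord c_7>1/2$ and $\ord c_6>1$, and the coefficients of $T^7$ and $T^6$ in the reduction vanish. Thus $8-j$ and $\binom{8-j}2$ are even, that is, $j\in\{4,8\}$.

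Since $\ord c_1\ge7/2$ and $\ord(2c_2)\ge4$, it also follows from \eqref{rolle} that $\ord c_3\le3$. For $j=8$ we would have $\ord c_3\ge5$. Hence $j=4$, and $\ord c_1=\sum_{i\ge2}\ord t_i\ge5$. Now in
$$
H'(w_0+\pi T)=c_1+2c_2\pi T+3c_3\pi^2T^2+\cdots
$$
the first two coefficients have valuation greater than $4$, and the third has valuation at most $4$. By (N1), $H'$ has at least two zeros in $|w-w_0|<|\pi|$.

This holds for every zero $w_0$ of $H$. As $j=4$, there are two zeros of $H$ at distance exactly $|\pi|$, and the corresponding discs are disjoint. So $H'$ has at least four zeros, a contradiction.

\vskip.1cm
{\bf The second assertion of (c).} Let $p=3$, $e=6$, let $L$ be inert, and suppose that $\ord\eta>6$. By \eqref{ordeta} we have $\ord z_1\ge2$, and the same holds for the conjugate $\kappa/z_1$. By \eqref{coef}, all coefficients of $H+1$ are divisible by $9$, except that of $w^6$, which is a unit. Hence $|H'(w)|=|3|$ for $|w|=1$. So \eqref{rolle} applies with $b=0$, $N=3$, $\rho=1$, and gives $1\ge2$, a contradiction.
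\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemmas \ref{node} and \ref{size} we have $m=e_1+e_2$, where the class sizes $e_1,e_2$ belong to $\{1,2,3,4,6\}$.

Let $p=2$. Since $m\ge7$ is odd, $\{e_1,e_2\}$ is one of $\{1,6\}$, $\{3,4\}$, $\{3,6\}$. So $m\le9$, and $L$ is inert by Lemma \ref{size}(a). This proves (ii).

Let $p=3$. Since $m\ge10$ and $3\nmid m$, we have $\{e_1,e_2\}=\{4,6\}$. Then $L$ is inert by Lemma \ref{size}(b). By part (c), $\ord\eta$ is a multiple of $4$ and equals $6$. This contradiction proves (i).
\end{proof}

\section{The first statement and the exceptional pairs}\label{secfirst}

\begin{proof}[Proof of the first statement of Theorem \ref{main}]
Assume that $m\notin\{1,2,3,4,6\}$ and $n\ge3$. By Faltings' theorem \cite{fal}, an absolutely irreducible curve of geometric genus at least $2$ has only finitely many points over a number field. So the curve \eqref{maineq} has a component of genus at most $1$. By Lemmas \ref{reduce} and \ref{genus}, $n\in\{3,4\}$ and there is a polynomial of Pell type of degree $m$. Since $\gcd(m,n)=1$, Theorem \ref{bound} gives $m\le8$ if $n=3$ and $m\le9$ if $n=4$. Thus $(m,n)\in\E$.
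\end{proof}

For the exceptional pairs we can say exactly which equations are concerned.

\begin{theorem}\label{exc}
Let $f,g$ have algebraic coefficients, let $f$ have only simple rational roots, and let $(m,n)\in\E$. Then \eqref{maineq} has infinitely many solutions in some number field if and only if $f=\varphi(F)$ and $g=\varphi(G)$, where $\varphi\in\C[x]$, $F$ is of Pell type and of degree $m$, and $G$ is given by \eqref{Gform}.

In particular, a pair $(m,n)\in\E$ occurs if and only if there is a polynomial of Pell type of degree $m$.
\end{theorem}

\begin{proof}
Necessity follows from Faltings' theorem and Lemmas \ref{reduce} and \ref{genus}. Conversely, let $F,G$ be as stated. Then $F(x)-G(y)$ is irreducible, because the degrees are coprime. In \eqref{rh} we have $d=1$, and $(o_1,o_2,o_3)$ equals $(1,1,3)$ or $(0,2,4)$. In both cases the left-hand side is $m+1$, so $\gamma=1$. Thus the curve \eqref{maineq} has a component of genus $1$. It is defined over a number field, and it has infinitely many points over a suitable finite extension.
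\end{proof}

\noindent{\bf Example 6.1.} The pairs $(5,3)$ and $(5,4)$. Let
\begin{align*}
F(x)&=(x-1)(x-25)(x-49)(x-64)(x-81)\\
&=x(x^2-110x+2629)^2-2520^2 .
\end{align*}
The value $v_1=-2520^2$ is taken at two critical points. The other two critical points are $33\pm\frac{16}5\sqrt{55}$, and the values of $F$ there are different by Lemma \ref{dickson}. Let $v_2$ be either of them. Then $F$ is of Pell type. So for $n=3$ and for $n=4$ the equation $F(x)=v_1+(v_2-v_1)B_n(y)$ has infinitely many solutions in a finite extension of $\Q(\sqrt{55})$.

\vskip.2cm
\noindent{\bf Remark 6.1.} By Lemma \ref{genus}, for $(m,n)\in\E$ no component of \eqref{maineq} has genus $0$. By Siegel's theorem there are then only finitely many solutions in any ring of $S$-integers of a number field. So for such solutions the first statement of Theorem \ref{main} holds without $\E$.

\section{Both $f$ and $g$ have only simple rational roots}\label{secboth}

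\begin{proof}[Proof of the second statement of Theorem \ref{main}]
Let $m\ge3$, so that $m<n$. We apply the first statement with the roles of $f$ and $g$ interchanged, and find that $n\in\{4,6\}$ or $(n,m)\in\E$. If $n=4$, then $m=3$. If $n=6$, then $m=5$, which is excluded by the first statement in its original form. It remains to rule out $m=4$ with $n\in\{7,9\}$.

In these cases we apply Lemmas \ref{reduce} and \ref{genus}, again with $f$ and $g$ interchanged. They give a polynomial of Pell type of degree $n$ whose values $v_1,v_2$ are the critical values of a quartic $G$ of the form \eqref{Gform} which divides $f$. The roots of $G$ are simple, rational and symmetric about their mean. So after a rational translation
$$
G(y)=b_0(y^2-b_1^2)(y^2-b_2^2),\qquad b_1,b_2\in\Q .
$$
The critical values of this polynomial are $b_0b_1^2b_2^2$ and $-b_0(b_1^2-b_2^2)^2/4$. Hence $-v_1/v_2$ is the square of a rational number. As $v_1,v_2\in\Q$ by Theorem \ref{bound}(ii), we get $\Q_2(\sqrt{v_1v_2})=\Q_2(\sqrt{-1})$. This extension of $\Q_2$ is ramified, contrary to the same theorem.
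\end{proof}

\section{Conclusions and open problems}

We have shown that the restrictions found in \cite{ht} hold for all solutions in all number fields, apart from a short list of ratios $\deg(f)/\deg(g)$, and that some exceptions are unavoidable. By Theorem \ref{exc}, the three undecided pairs in the first statement of Theorem \ref{main} amount to the following question.

\vskip.1cm
\noindent{\bf Problem 1.} Is there a polynomial of Pell type of degree $7$? Is there one of degree $9$?
\vskip.1cm

Such a polynomial yields a symmetric ideal solution of the Prouhet--Tarry--Escott problem. Indeed, by \eqref{square} the numbers $1/V(\alpha)$, where $\alpha$ runs through the roots of $F$, are the roots of $uV(r-v_1u^2)-1$, and their negatives are the roots of $uV(r-v_1u^2)+1$. In \cite{cmsv} only two ideal solutions of size $9$ are recorded, both due to Letac. Each is given by five even and four odd integers. It would lead to a class of size $5$ for $p=2$, which Lemma \ref{size} forbids. So the pair $(9,4)$ can occur only if there is a third ideal solution of size $9$.

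\vskip.1cm
\noindent{\bf Problem 2.} Do $(5,3)$ and $(5,4)$ occur with $K=\Q$?

\vskip.1cm
\noindent{\bf Problem 3.} Which of the pairs $(3,5)$, $(3,7)$, $(3,8)$, $(4,5)$ are possible if both $f$ and $g$ have only simple rational roots?

\end{document}
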